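\documentclass[a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem*{Theorem*}{Theorem}
\newtheorem*{Conjecture*}{Conjecture}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand\kk{\Bbbk}
\newcommand\ZZ{\mathbb Z}
\newcommand\V{\mathcal V}
\newcommand\A{\mathcal A}
\newcommand\C{\mathcal C}
\newcommand\E{\mathcal E}
\newcommand\G{\mathcal G}
\newcommand\T{\mathcal T}
\newcommand\U{\mathcal U}
\newcommand\W{\mathcal W}
\newcommand\bW{\overline{\mathcal W}}
\newcommand\Hc{\mathcal H}
\newcommand\sym{\mathcal S}
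\newcommand\PP{\mathsf P}
\newcommand\QQ{\mathsf Q}
\newcommand\RR{\mathsf R}
\newcommand\one{\mathbf 1}
\newcommand\opp{\mathrm{opp}}
\newcommand\HH{\mathrm{HH}}
\newcommand\id{\mathrm{id}}
\newcommand\ev{\mathrm{ev}}
\newcommand\coev{\mathrm{coev}}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Mod{Mod}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\Loc{Loc}
\DeclareMathOperator\gr{gr}

\title[The structure of the Heisenberg category]{The structure of the Heisenberg category\\ of a noncommutative variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the Heisenberg category which Gyenge, Koppensteiner and Logvinenko attach to a smooth and proper DG category. It is Morita equivalent to an explicit category of diagrams composed by Wick's formula. We deduce a Poincar\'e--Birkhoff--Witt basis of its Hochschild homology. This disproves, for every nonzero DG category, the conjecture of Gyenge and Logvinenko that this homology is the Heisenberg algebra. The conjecture becomes true on passing to the cohomology of Connes' differential. For a smooth projective variety we also compute the algebraic $K$-theory of its Heisenberg category. This extends to all such varieties Khovanov's conjecture, proved for a point by Brundan, Savage and Webster.
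\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Heisenberg algebras act on the cohomology of Hilbert schemes of points \cite{Gro,Nak} and on the characters of symmetric groups. Khovanov lifted the second action to a monoidal category of planar diagrams. Over a field of characteristic $0$, his category is described by three results.

\begin{Theorem*}[see \cite{Kho}, \cite{CLLS} and \cite{BSW}, respectively]\leavevmode
\begin{enumerate}
\item Its morphism spaces have bases of dotted matchings multiplied by monomials in bubbles.
\item Its zeroth Hochschild homology is a central quotient of the algebra $W_{1+\infty}$.
\item Its Grothendieck ring is the integral Heisenberg algebra, as Khovanov conjectured.
\end{enumerate}
\end{Theorem*}

Gyenge, Koppensteiner and Logvinenko \cite{GKL} defined a Heisenberg category $\Hc_\V$ for every noncommutative variety, that is, every smooth and proper DG category $\V$. It is generated by objects $\PP_a$ and $\QQ_a$ for $a\in\V$, and it acts on the symmetric powers $\sym^N\V$. Khovanov's category corresponds to a point. The purpose of $\Hc_\V$ is to produce Heisenberg actions on all additive invariants at once, so one wants to know the invariants of $\Hc_\V$ itself.

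This is hard because $\Hc_\V$ is a Drinfeld quotient, whose morphism complexes cannot be read off from generators and relations. Only lower bounds have been known. A Heisenberg algebra embeds into a numerical Grothendieck ring of $\Hc_\V$ \cite{GKL}, and the computation of the surplus is posed there as a problem. Gyenge and Logvinenko \cite{GL} constructed an embedding
\[
\pi\colon \underline H_{\HH_\bullet(\V)}\hookrightarrow \HH_\bullet(\Hc_\V),\qquad a_\alpha(j)\mapsto \mathsf A_\alpha(j),
\]
of the Heisenberg algebra of $\HH_\bullet(\V)$ with its Euler pairing, and proposed:

\begin{Conjecture*}[{\cite[Conjecture 1.4 and \S6.2]{GL}}]
The map $\pi$ is an isomorphism for every $\V$.
\end{Conjecture*}

In this paper, we prove analogues of (1) and (2) for all $\V$, and of (3) for all smooth projective varieties. As in \cite{GKL}, the input is a DG model $\V$ with a homotopy Serre functor $S$. We take its trace pairing to be nondegenerate on the level of complexes. Every Morita class has such a model, see \S\ref{sec:serre}. Put
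\begin{equation}\label{eq:C}
C=\bigoplus_{p\ge1}C_p,\qquad C_p=\HH_\bullet(\V;S^{-p})_{\ZZ/p}.
\end{equation}
The first summand $C_1$ is the Hochschild cohomology $\HH^\bullet(\V)$.

In \S\ref{sec:wick} we define the \emph{Wick category} $\W_\V$. Its objects are the \emph{normal words} $\PP_{a_1}\cdots\PP_{a_i}\QQ_{b_1}\cdots\QQ_{b_j}$. Its morphisms are labelled diagrams of cups and caps, with no zigzag relations. To compose two diagrams, one stacks them and sums over all ways of contracting caps of the lower diagram with cups of the upper one. Our main theorem is:

\begin{Theorem}[see Theorem \ref{thm:main} and Corollary \ref{cor:basis}]\label{thm:A}
The category $\Hc_\V$ is Morita equivalent to $\W_\V$. In particular, for normal words $m$ and $n$,
\[
H^\bullet\Hc_\V(m,n)\cong\Sym(C)\otimes\bigoplus_{\text{matchings}}\ \bigotimes_{\text{arcs }a\to b}\ \bigoplus_{p}H^\bullet\V(S^pa,b).
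\]
Here $p\geq1$ for an arc with both ends in $n$, and $p\ge0$ for the other arcs.
\end{Theorem}

Thus Khovanov's polynomial ring of dots becomes the tensor algebra of $S^{-1}$, which is a Calabi--Yau completion of $\V$ in the sense of Keller \cite{KelCY}.

In \S\ref{sec:classes} we attach to each $\gamma\in C$ and $j\in\ZZ$ a class $\mathsf E_\gamma(j)\in\HH_\bullet(\Hc_\V)$. Let $B$ be Connes' differential.

\begin{Theorem}[see \S\ref{sec:pbw}]\label{thm:B}
Let $\alpha$ and $\gamma$ run through homogeneous bases of $\HH_\bullet(\V)$ and $C$. Order the elements
\[
\mathsf A_\alpha(j)\quad(j\ne0),\qquad \mathsf E_\gamma(j),\quad B\mathsf E_\gamma(j)\quad(j\in\ZZ)
\]
so that those with $j<0$ come last.
\begin{enumerate}
\item The ordered monomials in these elements, with no odd element repeated, form a basis of $\HH_\bullet(\Hc_\V)$.
\item The map $\pi$ is not surjective for any nonzero $\V$.
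\item The map $\pi$ induces an isomorphism of algebras $\underline H_{\HH_\bullet(\V)}\cong\ker B/\operatorname{im}B$.
\end{enumerate}
\end{Theorem}

So the conjecture fails for the noncommutative differential forms on $\Hc_\V$ and holds for its de Rham cohomology. For a point, the failure is what \cite{CLLS} would lead one to expect. We do not compute the commutators of the new generators.

For commutative varieties we also determine the surplus in $K$-theory.

\begin{Theorem}[see \S\ref{sec:K}]\label{thm:C}
Let $\V$ enhance $D^b_{coh}(X)$, where $X$ is a connected smooth projective variety of positive dimension. For all $q\geq0$, normal ordering induces an isomorphism
\[
\bigoplus_{i,j\ge0}K_q\bigl([X^i/S_i]\times[X^j/S_j]\bigr)\xrightarrow{\ \sim\ }K_q(\Hc_\V).
\]
\end{Theorem}

The closest earlier results beyond a point concern the additive Heisenberg categories of Frobenius algebras. For symmetric Frobenius algebras, a basis theorem is proved in \cite{BSWFrob}, and a conjectural description of the zeroth Hochschild homology is given in \cite{RS}. In that setting the Serre functor is trivial and no derived quotient is taken.

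We end with an outline of the proofs. The category $\Hc_\V$ is obtained from a strict monoidal category $\Hc'$, which has extra generators $\RR_a$, by inverting two families of morphisms. After inverting the first family, we compute all morphisms into normal words by a gluing construction. This adapts Lafont's method \cite{Laf} from categorical logic, and it needs no basis of $\Hc'$. The result identifies an intermediate quotient of $\Hc'$ with a two-coloured version of $\W_\V$. Inverting the second family then forgets the colours.

For Theorems \ref{thm:B} and \ref{thm:C} we filter $\W_\V$ by the number of cups. The associated graded category is symmetric monoidal, and its Hochschild homology is given by the orbifold decomposition of \cite{ABL}. We show that all its classes lift, which is analogous to Solleveld's theorem on graded Hecke algebras \cite{Sol}. In $K$-theory we use the d\'evissage theorem of Burklund and Levy \cite{BL}. The composition in $\W_\V$ is a normally ordered variant, with open ends, of the Moyal product on necklaces of Ginzburg and Schedler \cite{GS}. The filtration by the number of strands goes back to \cite{Kho}.

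\section{Preliminaries}

We work over an algebraically closed field $\kk$ of characteristic $0$. All signs are given by the Koszul rule.

\subsection{DG categories}\label{sec:dg}

Modules over a DG category $\mathcal B$ are contravariant DG functors to complexes. We write $y(n)$ for the module represented by $n$, and $D_c(\mathcal B)\subset D(\mathcal B)$ for the compact derived category. A bimodule $M(a,b)$ is contravariant in $a$ and covariant in $b$. A bullet marks a variable over which a tensor product or a $\Hom$ is taken. We put
\[
\sym^i\mathcal B=\mathcal B^{\otimes i}\rtimes S_i,\qquad \sym^\bullet\mathcal B=\coprod_{i\geq0}\sym^i\mathcal B,\qquad \sym_\V=\sym^\bullet\V\otimes\sym^\bullet\V^{\opp}.
\]

For $J\subset D_c(\mathcal B)$, let $\Loc(J)$ be the localising subcategory it generates. A module is \emph{$J$-local} if it is right orthogonal to all shifts of objects of $J$. The morphism complexes of the Drinfeld quotient \cite{Dri} are characterised as follows: $(\mathcal B/J)(-,n)$ is the $J$-local module receiving a map from $y(n)$ with cone in $\Loc(J)$. Hochschild homology and nonconnective $K$-theory turn Drinfeld quotients into long exact sequences \cite{Kel,Sch}.

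We use the calculus of mates \cite{KS}. In particular, suppose that a functor intertwines one member of an adjoint pair up to isomorphism. Then the mate of this isomorphism is a comparison map for the other member, and the two are compatible with the unit and the counit.

\subsection{Serre functors}\label{sec:serre}

From now on $\V$ is a small, smooth and proper DG category.

\begin{Definition}
A \emph{homotopy Serre functor} is a quasi-equivalence $S\colon\V\to\V$ with chain maps $\Tr\colon\V(a,Sa)\to\kk$ such that $\Tr(\beta\alpha)=\pm\Tr(S(\alpha)\beta)$ and the induced maps
\begin{equation}\label{eq:serre}
\V(a,b)\to\V(b,Sa)^*
\end{equation}
are quasi-isomorphisms. We call it \emph{nondegenerate} if the maps \eqref{eq:serre} are also injective.
\end{Definition}

\begin{Lemma}
Every smooth and proper DG category is Morita equivalent to one with a nondegenerate homotopy Serre functor.
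\end{Lemma}

\begin{proof}
The Serre bimodule defines a self-equivalence of a small model of the perfect hull. Rectify the resulting homotopy action of $\ZZ$ \cite[Proposition 1.3.4.25]{Lur} and take an equivariant cellular resolution. We obtain a semi-free $\V$ with an automorphism $S$ which acts freely on objects and on generating arrows.

The two-term resolution of the diagonal shows that $\HH_\bullet(\V;S)$ is computed by the cone of $1-\rho$ on the span of all paths $a\to Sa$. Here $\rho$ removes the first arrow $g$ of a path and appends $Sg$. Since $\rho$ generates a free action of $\ZZ$ on paths, $1-\rho$ is injective. So the Serre trace is represented by a closed functional on its cokernel. This is a homotopy Serre functor.

For each pair $(a,b)$ choose a contractible complex $K_{ab}$ surjecting onto $\V(a,b)^*$. Freely adjoin $K_{ab}$ as morphisms $b\to Sa$, together with all its $S$-translates. This is a quasi-equivalence. The new cokernel of $1-\rho$ is graded by the number of new arrows, and its part of degree one is $\bigoplus K_{ab}\otimes\V(a,b)$. Extend $\Tr$ by evaluation on this part and by zero in higher degrees. Now \eqref{eq:serre} is injective on the old morphisms. Repeat countably many times and take the union.
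\end{proof}

We fix a nondegenerate homotopy Serre functor. Nondegeneracy is used only in Step 2 of Proposition \ref{prop:glue}.

Let $M\to\V$ be a semi-free resolution of the diagonal bimodule. Let $L$ be a semi-free resolution of the dual bimodule $\Hom_{\V^e}(M,\V^e)$. Evaluation gives a pairing, natural in all four variables,
\begin{equation}\label{eq:pair}
\langle-,-\rangle\colon L(d,c)\otimes M(a,b)\to\V(a,c)\otimes\V(d,b).
\end{equation}
For $c=Sa$ we put $\{\theta,\mu\}=(\Tr\otimes1)\langle\theta,\mu\rangle\in\V(d,b)$. Let $Z(d,c)=M(d,\bullet)\otimes_\V L(\bullet,c)$, and let $Z^p$ denote its tensor powers over $\V$.

\begin{Lemma}\label{lem:dual}
The pairing $\{-,-\}$ makes $L(-,Sa)$ and $M(a,-)$ mutually dual h-projective perfect modules. There are quasi-isomorphisms of bimodules
\begin{equation}\label{eq:ZS}
Z(d,c)\xrightarrow{\ \sim\ }\Hom_\V\bigl(L(-,Sd),L(-,c)\bigr)\xleftarrow{\ \sim\ }\V(Sd,c).
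\end{equation}
The first sends $\mu\otimes\theta$ to $\theta'\mapsto\theta\cdot\{\theta',\mu\}$, and the second is the action of $\V$.
\end{Lemma}

\begin{proof}
By Serre duality and properness, $\V(x,Sa)\otimes\V(d,x')\to\Hom_\kk(\V(a,x),\V(d,x'))$ is a quasi-isomorphism. Apply $\Hom_{\V^e}(M,-)$ in the variables $x,x'$. We get quasi-isomorphisms
\[
L(d,Sa)\to\Hom_\V\bigl(M(a,\bullet),\V(d,\bullet)\bigr)\leftarrow\V(d,a),
\]
natural in $d$ and $a$, the first of which is induced by $\{-,-\}$. This proves the duality, and with it the claim about the first map in \eqref{eq:ZS}. The second is a quasi-isomorphism by the Yoneda lemma, because $S$ is a quasi-equivalence.
\end{proof}

Thus $Z$ represents $S^{-1}$. In \eqref{eq:C} we mean the coinvariants of the cyclic rotation of the factors on $\HH_\bullet(\V;Z^p)$. We identify these with the invariants.

\subsection{The Heisenberg category}

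The Heisenberg $2$-category of \cite[Chapter 5]{GKL} has the integers as its objects, and the category $\Hom(N,N')$ depends only on $N'-N$. We work with the monoidal category $\Hc_\V=\bigoplus_j\Hom(0,j)$. Its Hochschild homology is the algebra $\mathrm{AHH}$ of \cite[\S6.2]{GL}. We recall the definition, writing the relations for the star in terms of its mate.

\begin{Definition}
The strict monoidal DG category $\Hc'$ has as objects the words in the letters $\PP_a,\QQ_a,\RR_a$ for $a\in\V$. Its morphisms are freely generated by the following structure.
\begin{enumerate}
\item[(H1)] A DG functor $a\mapsto\QQ_a$ on $\V^{\opp}$, and natural crossings $\mathsf s\colon\QQ_a\QQ_b\to\QQ_b\QQ_a$ satisfying the relations of the symmetric groups.
\item[(H2)] Adjunctions $\PP_a\dashv\QQ_a$, with $\coev\colon\one\to\QQ_a\PP_a$ and $\ev\colon\PP_a\QQ_a\to\one$. The functoriality of $\PP_a$, the crossing of two $\PP$'s, and the crossing $\mathsf t\colon\PP_b\QQ_a\to\QQ_a\PP_b$ are defined as mates.
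\item[(H3)] Adjunctions $\QQ_a\dashv\RR_a$.
\item[(H4)] Morphisms $\epsilon\colon\QQ_a\PP_{Sa}\to\one$, dinatural in $a$, such that
\[
\epsilon\circ\QQ_a\PP_\alpha\circ\coev=\Tr(\alpha),\qquad \epsilon\circ\mathsf t=0,\qquad \QQ_b\epsilon\circ\mathsf s\PP_{Sa}\circ\QQ_a\mathsf t=\epsilon\QQ_b.
\]
\end{enumerate}
The crossings, units, counits and $\epsilon$ are closed of degree $0$. The \emph{star} $\star\colon\PP_{Sa}\to\RR_a$ is the mate of $\epsilon$. Let $J\subset D_c(\Hc')$ be the thick two-sided ideal generated by the cones of
\begin{equation}\label{eq:h}
h\colon\PP_b\QQ_a\oplus\bigl(\V(a,b)\otimes\one\bigr)\to\QQ_a\PP_b,
\end{equation}
whose components are $\mathsf t$ and $\alpha\mapsto\QQ_a\PP_\alpha\circ\coev$. Let $I$ be the thick ideal generated by $J$ and the cones of the stars. The \emph{Heisenberg category} $\Hc_\V$ is the Drinfeld quotient of the perfect hull of $\Hc'$ by $I$.
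\end{Definition}

We consider $\Hc_\V$ up to Morita equivalence. The second relation in (H4) is equivalent, by taking mates, to the vanishing of the \emph{left curl} $\QQ\epsilon\circ\mathsf s\PP\circ\QQ\,\coev$.

Let $\C$ be the monoidal DG category defined by (H1), (H2) and (H4) alone. An action of $\Hc'$ is an action of $\C$ together with adjoints as in (H3).

\begin{Lemma}\label{lem:eps}
Suppose that the structure \textup{(H1), (H2)} acts on a category of DG modules, and that $h$ acts by isomorphisms. Then $\epsilon=(0,\Tr)\circ h^{-1}$ extends this to an action of $\C$.
\end{Lemma}

\begin{proof}
Dinaturality follows from the cyclicity of $\Tr$, and the first two relations hold by definition. The maps $w\QQ_b\to\QQ_bw$ built from $\mathsf s$ and $\mathsf t$ commute with applying $\mathsf t$ or $\coev$ inside $w$. Indeed, these identities are the mates of the braid relation and of $\mathsf s^2=1$. So the two sides of the third relation agree after precomposition with $h\QQ_b$.
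\end{proof}

\section{The Wick category of a DG category}\label{sec:wick}

\subsection{Definition}

We write the objects of $\sym_\V$ as normal words, and $\one$ for the empty word.

\begin{Definition}
Let $m$ and $n$ be normal words. A \emph{diagram} from $m$ to $n$ consists of a finite set of \emph{cups}, a finite set of \emph{caps}, a bijection
\[
\{\PP\text{-letters of }m\}\sqcup\{\text{cups}\}\to\{\PP\text{-letters of }n\}\sqcup\{\text{caps}\},
\]
and a similar bijection for the $\QQ$-letters. The pairs in these bijections are the \emph{$\PP$-edges} and the \emph{$\QQ$-edges}. We label the $\PP$-edges by morphisms of $\V$, the $\QQ$-edges by morphisms of $\V^{\opp}$, a cap $\PP_a\QQ_b\to\one$ by an element of $M(a,b)$, and a cup $\one\to\PP_c\QQ_d$ by an element of $L(d,c)$. The complex of labelled diagrams is
\[
\W(m,n)=\bigoplus_{p,q\geq0}\Bigl(L^{\otimes p}\otimes\sym_\V\bigl(m\sqcup(\PP_\bullet\QQ_\bullet)^p,\ n\sqcup(\PP_\bullet\QQ_\bullet)^q\bigr)\otimes M^{\otimes q}\Bigr)_{S_p\times S_q},
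\]
where we tensor over $\V$ wherever an edge meets a cup or a cap.

To form $g\circ f$, stack $g$ on top of $f$ and sum over all partial bijections between the caps of $f$ and the cups of $g$. \emph{Contract} each matched pair, labelled $\mu$ and $\theta$, by replacing it with a $\PP$-edge and a $\QQ$-edge labelled by $\langle\theta,\mu\rangle$. Then compose the labels of consecutive edges. This defines the \emph{Wick category} $\W=\W_\V$.
\end{Definition}

Composition is a well-defined chain map because \eqref{eq:pair} is a natural chain map. It is associative: either bracketing of a triple composite is the sum over all partial bijections which match caps with cups of strictly later factors.

Let $\W_\hbar$ be the $\kk[\hbar]$-linear version, in which each contraction contributes a factor $\hbar$. It is graded by \emph{weight}, where $\hbar$ and each cup have weight one. So $\W$ is filtered by the number of cups, with associated graded category $\G=\W_\hbar/\hbar$. Disjoint union makes $\G$ symmetric monoidal.

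Orient the $\PP$-edges upwards and the $\QQ$-edges downwards. Each component of a diagram is then an oriented arc or circle. The arcs define a \emph{matching} of the letters: each letter is paired with a letter of the same type in the other word, or with a letter of the opposite type in its own word. The labels of an arc with $p$ cups running from $a$ to $b$ form a complex quasi-isomorphic to $Z^p(a,b)\simeq\V(S^pa,b)$. An arc with both ends in $n$ has $p\ge1$. A circle with $p$ cups has automorphism group $\ZZ/p$ and contributes $C_p$. Hence
\begin{equation}\label{eq:basis}
H^\bullet\W(m,n)\cong\Sym(C)\otimes\bigoplus_{\text{matchings}}\ \bigotimes_{\text{arcs }a\to b}\ \bigoplus_{p}H^\bullet\V(S^pa,b).
\end{equation}

\begin{Example}
Let $\V=M=L=\kk$. Then \eqref{eq:basis} has the form of Khovanov's basis, with a zigzag in place of each dot. The circle $z$ with one cup satisfies $z\circ z=(z\sqcup z)+z$. This is the identity $N^2=N(N-1)+N$ for the number of particles.
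\end{Example}

\begin{Definition}
The \emph{coloured Wick category} $\bW$ has as objects the normal words in which every $\PP$-letter has a colour, $0$ or $1$. We write these letters as $\PP^0_a$ and $\PP^1_a$. Give every cup the colour $1$ and every cap the colour $0$. A $\PP$-edge is \emph{bad} if it starts at colour $1$ and ends at colour $0$. Let $\bW(m,n)\subset\W(m,n)$ be spanned by the diagrams with no bad edges.
\end{Definition}

A contraction joins an end of colour $0$ to a start of colour $1$, so these subcomplexes are closed under composition. Put $\U(\PP^i_a,\PP^j_b)=\V(a,b)$ if $i\le j$, and zero otherwise. The identity of $a$ gives a morphism $\PP_a^0\to\PP_a^1$ which \emph{raises the colour}.

\subsection{The Heisenberg action}

We treat $\bW$, $\W$ and $\W_\hbar$ together. In the last two we ignore all colours, so that $\PP^0_a=\PP^1_a=\PP_a$ and $\U=\V$.

For a $\PP$-letter $u$, adding an identity edge is a DG functor $n\mapsto un$. Write $u\cdot$ for its left Kan extension to modules. For a module $F$ define
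\[
\PP_aF=\PP^0_a\cdot F,\qquad \QQ_aF=F(\PP^0_a\,-),\qquad \RR_aF=\Hom(\QQ_ay(-),F).
\]
Then $\PP_a\dashv\QQ_a\dashv\RR_a$, and transposing two letters gives the crossing $\mathsf s$.

Let $u_1,u_2,\dots$ be the $\PP$-letters of $n$, and let $n\setminus i$ be $n$ with $u_i$ deleted. In a diagram $\PP^0_cm\to n$, the edge from the first letter ends either at some $u_i$ or at a cap. In the second case, remove the cap and attach its $\QQ$-edge to a new letter of the target. Precomposition in the variable $m$ does not affect this edge or this cap. So we have an isomorphism of modules
\begin{equation}\label{eq:Q}
\QQ_cy(n)=\bigoplus_i\U(\PP^0_c,u_i)\otimes y(n\setminus i)\ \oplus\ M(c,\bullet)\otimes_\V y(n\QQ_\bullet).
\end{equation}
In the same way, sort the diagrams $n\to um$ by the start of the edge which ends at $u$. This is compatible with postcomposition in the variable $m$. For $u=\PP^1_c$ it gives
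\begin{equation}\label{eq:P}
(u\cdot F)(n)=\bigoplus_i\U(u_i,u)\otimes F(n\setminus i)\ \oplus\ L(\bullet,c)\otimes_\V F(n\QQ_\bullet).
\end{equation}
For $u=\PP^0_c$ in $\bW$, the same holds without the last summand. Finally, \eqref{eq:Q} gives
\begin{equation}\label{eq:R}
(\RR_aF)(n)=\bigoplus_i\Hom_\kk\bigl(\U(\PP^0_a,u_i),F(n\setminus i)\bigr)\ \oplus\ \Hom_\V\bigl(M(a,\bullet),F(n\QQ_\bullet)\bigr).
\end{equation}
In particular, all these functors preserve quasi-isomorphisms.

\begin{Proposition}\label{prop:action}\leavevmode
\begin{enumerate}
\item There is an isomorphism $u\cdot\QQ_c\oplus\bigl(\U(\PP^0_c,u)\otimes\id\bigr)\cong\QQ_c\,u\cdot$, natural in $c$ and $u$. For $u=\PP^0_b$ it is $h$. Hence $\Hc'$ acts on modules.
\item For $u=\PP^1_{Sa}$, projection to the second summand followed by $\Tr$ has a mate $\PP^1_{Sa}\cdot\to\RR_a$. Over $\bW$ and $\W$ this mate is a quasi-isomorphism. Precomposing it with the raising of the colour gives the star.
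\end{enumerate}
\end{Proposition}

\begin{proof}
(1) The map is given by the mate of the transposition and by the unit. Both sides preserve colimits and tensor products with complexes, so it suffices to evaluate on $y(n)$. There the map matches the summands of \eqref{eq:Q} for $y(n)$ with those for $y(un)$. One summand of the latter is left over, and it is $\U(\PP^0_c,u)\otimes y(n)$. Now apply Lemma \ref{lem:eps}.

(2) Let $\epsilon$ denote the projection followed by $\Tr$. It kills a diagram $\PP^0_am'\to um$ unless the two first letters are joined by an edge. In that case it deletes this edge and takes the trace of its label. The mate is induced by pairing $f\colon n\to um$ with $g\colon\PP^0_am'\to n$ to $\epsilon(f\circ g)$.

It suffices to let $f$ and $g$ be generators of the summands of \eqref{eq:P} and \eqref{eq:Q}. So $f$ is a labelled permutation or a single cup $\theta$, and $g$ is a labelled permutation or a single cap $\mu$. Two permutations pair to zero unless they use the same letter $u_i$, in which case we get the Serre pairing. A permutation pairs to zero with a cup or a cap. A cup and a cap pair, through their contraction, to $\{\theta,\mu\}$. Hence the map from \eqref{eq:P} to \eqref{eq:R} is diagonal. Its entries are quasi-isomorphisms by Serre duality and Lemma \ref{lem:dual}. The last assertion is the naturality in (1).
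\end{proof}

Over $\W_\hbar$ the same computation applies, except that the last diagonal entry is multiplied by $\hbar$.

Over $\W$, the ideal $I$ acts by zero on the derived category. We obtain a quasi-functor
\[
\Psi\colon\Hc_\V\to D(\W),\qquad w\mapsto w\cdot y(\one).
\]

\section{The basis theorem for the Heisenberg category}

The goal of this section is:

\begin{Theorem}\label{thm:main}
The functor $\Psi$ is a Morita equivalence from $\Hc_\V$ to $\W_\V$.
\end{Theorem}

\begin{Corollary}\label{cor:basis}
For normal words $m$ and $n$, the space $H^\bullet\Hc_\V(m,n)$ is given by \eqref{eq:basis}.
\end{Corollary}

\subsection{Words in $\PP$ and $\QQ$}

Let $\A\subset\C$ be the full subcategory of normal words. In \S\S4.1--4.2 the $\QQ$-letters of $n\in\A$ are $\QQ_{b_1},\dots,\QQ_{b_l}$, and $n\setminus j$ is $n$ with $\QQ_{b_j}$ deleted.

\begin{Lemma}\label{lem:C}\leavevmode
\begin{enumerate}
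\item For $n\in\A$ and $w,w'\in\C$, the functor $\C(n,-)$ turns $whw'$ into an isomorphism of complexes.
\item If $w$ begins with a $\PP$ or ends with a $\QQ$, then $\C(\one,w)=0$.
\item The functors $\sym^\bullet\V\to\C$ and $\sym^\bullet\V^{\opp}\to\C$ are fully faithful.
\item For $m,n\in\A$ we have $\A(n,m\QQ_c)=\bigoplus_j\V(c,b_j)\otimes\A(n\setminus j,m)$. Here $\alpha\otimes f$ moves $\QQ_{b_j}$ to the last position and then applies $f\QQ_\alpha$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The category $\C$ acts on $\Mod\sym^\bullet\V$, with $h$ invertible, by the formulas of Proposition \ref{prop:action}(1) with no cups or caps. Define $N\colon\C\to\Mod\sym^\bullet\V$ by $N(w)(\underline a)=\C(\PP_{\underline a},w)$. Adjunction gives $\QQ_aN(w)\cong N(\QQ_aw)$. Taking mates and composing, we get maps $Y\cdot N(w)\to N(Yw)$ for all $Y\in\C$, natural for the generators in (H1) and (H2). They are also natural for $\epsilon$. Indeed, this can be checked after precomposing with the isomorphism $h$, where it follows from the first two relations in (H4).

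We obtain maps, natural in $w$,
\[
N(w)\to w\cdot y(\one)\to w\cdot N(\one)\to N(w),
\]
where the first is given by the action. The composite fixes each $\id_{\PP_{\underline a}}$, so it is the identity by the Yoneda lemma. Thus $N$ is a retract of $w\mapsto w\cdot y(\one)$.

This gives (2), and (1) for $n=\one$. It also gives (3) for $\V$, since for $w=\PP_{\underline a}$ the first map is surjective. Passing to duals gives (3) for $\V^{\opp}$. For $n=\PP_{a_1}\cdots\PP_{a_i}\QQ_{b_1}\cdots\QQ_{b_l}$ we have
\[
\C(n,w)=\C(\one,\ \QQ_{a_i}\cdots\QQ_{a_1}\,w\,\PP_{b_l}\cdots\PP_{b_1}),
\]
which proves (1) in general. For (4), put $w=m\QQ_c$ and use (1) to move $\QQ_c$ to the right end. The term in which it gets there vanishes by (2), and the other terms are as stated.
\end{proof}

\subsection{Adjoining the right adjoints}

Let $\T=D_c(\Hc')/J$. The following is the main technical step.

\begin{Proposition}\label{prop:glue}
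For $m,n\in\A$ we have $\Hom^\bullet_\T(m,n)=H^\bullet\A(m,n)$. Moreover, $\Hom^\bullet_\T(\PP_{\underline a}\RR_cw,n)=0$ for every word $w$ and every sequence $\underline a$, possibly empty.
\end{Proposition}

\begin{proof}
\emph{Step 1: two actions.} For a word $Y$ and an $\Hc'$-module $H$, put $Y*H=H(-\,Y)$. This action is contravariant in $Y$, so $\RR_c*\dashv\QQ_c*\dashv\PP_c*$. The same formula makes $\C$ act on $\C$-modules.

Restriction from $\C$ to $\A$ has the right adjoint $F\mapsto F^+=\Hom_\A(\C(\bullet,-),F)$. By Lemma \ref{lem:C}(1), this identifies $\Mod\A$ with the category of $\C$-modules that turn every $whw'$ into an isomorphism. These modules are stable under $Y*$ for $Y\in\C$, so $\C$ acts on $\Mod\A$. Here $\QQ_c*$ is restriction along $n\mapsto n\QQ_c$. Define $\RR_c*$ to be its left adjoint. Then $\Hc'$ acts on $\Mod\A$. By Lemma \ref{lem:C}(1) and (4),
\begin{align}
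(\PP_c*F)(n)&=F(\PP_cn)\oplus\bigoplus_j\Hom_\kk\bigl(\V(b_j,c),F(n\setminus j)\bigr),\notag\\
(\RR_c*F)(n)&=\bigoplus_j\V(c,b_j)\otimes F(n\setminus j).\label{eq:Rstar}
\end{align}
So all the functors $Y*$ preserve injections and quasi-isomorphisms.

Let $r\colon\Mod\Hc'\to\Mod\A$ be the restriction. The unit $H|_\C\to(rH)^+$ gives maps
\[
\lambda_Y\colon r(Y*H)\to Y*rH,\qquad Y\in\C,
\]
which are natural in $Y$ and compatible with concatenation. The map $\lambda_{\QQ_c}$ is an isomorphism. If $H$ is $J$-local, then so is $Y*H$, and every $\lambda_Y$ is a quasi-isomorphism. Let $\kappa\colon\RR_c*rH\to r(\RR_c*H)$ be the mate of $\lambda_{\QQ_c}$.

\emph{Step 2: $\kappa$ is injective.} By \eqref{eq:Rstar}, its value on $n$ is the map
\[
\bigoplus_j\V(c,b_j)\otimes H(n\setminus j)\to H(n\RR_c)
\]
given by pulling back along morphisms $e_{j,\alpha}\colon n\RR_c\to n\setminus j$. The morphism $e_{j,\alpha}$ moves $\QQ_{b_j}$ to the end of $n$, applies $\QQ_\alpha$, and applies the counit. For $\beta\in\V(b_i,Sc)$ define $e'_{i,\beta}\colon n\setminus i\to n\RR_c$ by appending
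\[
\one\xrightarrow{\coev}\QQ_{b_i}\PP_{b_i}\xrightarrow{\ \beta\ }\QQ_{b_i}\PP_{Sc}\xrightarrow{\ \star\ }\QQ_{b_i}\RR_c
\]
and then moving $\QQ_{b_i}$ to the $i$-th position. For $i\ne j$ the composite $e_{j,\alpha}e'_{i,\beta}$ contains a left curl, so it vanishes. For $i=j$ it is $\pm\Tr(\beta\alpha)$. Since \eqref{eq:serre} is injective, so is $\kappa$.

\emph{Step 3: gluing.} Consider the DG category of triples $(K,U,\phi)$, formed in a larger universe. Here $K$ and $U$ are DG functors from $\Mod\A$ and $\Mod\Hc'$ to complexes, and $\phi\colon Kr\to U$ is a closed natural transformation of degree $0$. For $Y\in\C$ define $(K,U,\phi)\cdot Y=(K',U',\phi')$ by
\begin{equation}\label{eq:push}
K'(F)=K(Y*F),\qquad U'(H)=U(Y*H)\coprod_{K(r(Y*H))}K(Y*rH).
\end{equation}
The pushout is taken along $\phi$ and $K(\lambda_Y)$, and $\phi'$ is the map from the second term. By the pasting law for pushouts, this is an action of $\C$, contravariant in $Y$.

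Since $\lambda_{\QQ_c}$ is invertible, $\QQ_c$ acts by precomposing both $K$ and $U$ with $\QQ_c*$. By the definition of $\kappa$ as a mate, this functor has a right adjoint. The latter precomposes both $K$ and $U$ with $\RR_c*$ and replaces $\phi$ by $\phi\circ K(\kappa)$. Hence the action extends to $\Hc'$.

For every word $Y$ there is now a canonical map $U(Y*H)\to U'(H)$, which is the identity for $Y=\QQ_c$ and $Y=\RR_c$. These maps are natural in $Y$. For the morphisms of $\C$ this holds by construction. For the unit and counit of (H3) it holds because they are defined componentwise.

Apply a word $w$ to the triple in which $K$ and $U$ are evaluation at $\one$ and $\phi=\id$. We get a triple $(K_w,U_w,\phi_w)$ with $K_w(F)=(w*F)(\one)$, and maps
\begin{equation}\label{eq:zigzag}
K_w(rH)\xrightarrow{\ \phi_w\ }U_w(H)\xleftarrow{\ \psi_w\ }H(w)
\end{equation}
which are natural in $w\in\Hc'$. Induction on the length of $w$ shows the following.
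\begin{itemize}
\item The map $\phi_w$ is injective. For a letter $\RR_c$ this uses Step 2. For the other letters we take a pushout of an injection.
\item If $H$ is $J$-local, then $\psi_w$ is a quasi-isomorphism. Indeed, \eqref{eq:push} then pushes out the quasi-isomorphism $K_w(\lambda_Y)$ along an injection.
\item If $w\in\C$, then $\phi_w$ is invertible, and $\phi_w^{-1}\psi_w$ is the unit $H(w)\to(rH)^+(w)$.
\end{itemize}

\emph{Step 4: conclusion.} For an $\A$-module $F$, let $\widetilde F$ be the $\Hc'$-module $w\mapsto K_w(F)$. It restricts to $F$ on $\A$. It is $J$-local, since $h$ acts invertibly on $\Mod\A$. It vanishes on the words $\PP_{\underline a}\RR_cw$ by \eqref{eq:Rstar}.

Take $H=(\Hc'/J)(-,n)$ and $F=\A(-,n)$. The natural map $F\to rH$ and \eqref{eq:zigzag} give a morphism $\widetilde F\to H$ in $D(\Hc')$ which sends $\id_n$ to $\id_n$. As $\widetilde F$ is $J$-local, there is also a morphism $H\to\widetilde F$ with this property. Their composite is the identity of $H$. After restriction to $\A$, the other composite is the identity of $F$. So $H$ is a retract of $\widetilde F$, and $rH\simeq F$. Both assertions follow.
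\end{proof}

\subsection{Comparison with the coloured Wick category}

The action on $\bW$-modules gives an exact functor $\overline\Psi\colon\T\to D(\bW)$, $w\mapsto w\cdot y(\one)$. It commutes with left multiplication by words and with the adjunctions.

Call a word \emph{seminormal} if all its $\QQ$-letters stand at the right end. The right dual of \eqref{eq:h} is an isomorphism $\QQ_b\RR_a\cong\RR_a\QQ_b\oplus(\V(a,b)^*\otimes\one)$ in $\T$. Hence the seminormal words generate $\T$. By \eqref{eq:Q} and Proposition \ref{prop:action}(2), a seminormal word $x$ has $\overline\Psi(x)\cong y(\bar x)$, where $\bar x$ is obtained by replacing $\PP_a$ with $\PP^0_a$ and $\RR_a$ with $\PP^1_{Sa}$.

\begin{Lemma}\label{lem:ff}
For $x\in\T$, $n\in\A$ and any sequence $\underline c$, the functor $\overline\Psi$ is bijective on $\Hom^\bullet_\T(x,\RR_{\underline c}\,n)$.
\end{Lemma}

\begin{proof}
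By adjunction we may take $\underline c$ to be empty. We may also take $x$ to be seminormal. If $x$ contains an $\RR$, then the source vanishes by Proposition \ref{prop:glue}. The target vanishes as well, because an edge starting at colour $1$ has nowhere to end.

Let $x\in\A$. Using $\PP\dashv\QQ$ and \eqref{eq:h}, we reduce to the case where $x$ has only $\QQ$-letters. A diagram in $\bW(\bar x,\bar n)$ then has no cups, and hence no caps. So $\bW(\bar x,\bar n)=\sym_\V(x,n)$. By Lemma \ref{lem:C}(2) and (3), also $\A(x,n)=\sym_\V(x,n)$. The functor $\overline\Psi$ respects these identifications, because the quasi-isomorphism $\QQ_{\underline b}\,y(\one)\to y(\QQ_{\underline b})$ given by \eqref{eq:Q} is natural for labelled permutations. Proposition \ref{prop:glue} completes the proof.
\end{proof}

By \eqref{eq:P}, raising the colour gives an injection $\PP^0_c\cdot F\to\PP^1_c\cdot F$. Let $\Gamma_cF$ be its cokernel. Let $\bar I\subset D_c(\bW)$ be the thick subcategory generated by the modules $\Gamma_cy(n)$.

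\begin{Proposition}\label{prop:bar}
The functor $\overline\Psi$ induces an equivalence $\T/I\to D_c(\bW)/\bar I$ up to direct summands.
\end{Proposition}

\begin{proof}
Let $x$ be seminormal, and let $x'$ be its rearrangement with all $\RR$-letters first. By Lemma \ref{lem:ff}, the permutation $y(\bar x)\cong y(\bar x')$ lifts to a morphism $\tau_x\colon x\to x'$ in $\T$. Let $x_0$ and $x_0'$ be obtained by replacing each $\RR_a$ with $\PP_{Sa}$. The stars give maps $x_0\to x$ and $x_0'\to x'$. Together with $\tau_x$ and the permutation $x_0\cong x_0'$, they form a square. It commutes after applying $\overline\Psi$, so it commutes by Lemma \ref{lem:ff}. Hence the cone of $\tau_x$ lies in $I$.

Let $J'\subset\T$ be the thick subcategory generated by these cones. It is killed by $\overline\Psi$, so it is left orthogonal to all the words $x'$ by Lemma \ref{lem:ff}. These words generate $\T/J'$. By the same lemma, $\T/J'\to D_c(\bW)$ is fully faithful. Its image generates, since $S$ is a quasi-equivalence.

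Finally, $\overline\Psi(I)$ is generated by the modules $w\cdot\Gamma_cy(n)$. The functor $\Gamma_c$ commutes with each $u\cdot$, and it commutes with $\QQ_a$ by Proposition \ref{prop:action}(1). So these modules generate $\bar I$.
\end{proof}

\subsection{Forgetting the colours}

Let $f\colon\bW\to\W$ be the functor which forgets the colours.

\begin{Proposition}\label{prop:forget}
The functor $f$ induces an equivalence $D_c(\bW)/\bar I\to D_c(\W)$ up to direct summands.
\end{Proposition}

\begin{proof}
The functor $f$ is surjective on objects. Fix $n\in\bW$. The module $F=\W(f-,fn)$ is $\bar I$-local. By \S\ref{sec:dg} it suffices to show that $F/y(n)\in\Loc(\bar I)$.

Let $F_r\subset F$ be spanned by the diagrams with at most $r$ bad edges, so that $F_0=y(n)$. Precomposition with a morphism of $\bW$ adds edges which are not bad, and prolongs the old edges downwards without raising their starting colours. Hence $F_r$ is a submodule. In $F_r/F_{r-1}$, each term of such a composite either has the same set of bad edges or vanishes. Therefore $F_r/F_{r-1}$, for $r\ge1$, is a retract of the module $F_r'$ of diagrams with exactly $r$ bad edges, one of which is marked. The retraction forgets the mark, and the section averages over the marks.

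Let $G_c$ be the direct summand of $\QQ_c(F_{r-1}/F_{r-2})$ in which the edge from the first letter ends at colour $0$. By \eqref{eq:P}, the functor $\Gamma_c$ adds an edge which starts at colour $1$. So cutting the marked edge gives
\[
F'_r\cong\int^{c\in\V}\Gamma_cG_c.
\]
For each word $m$, the $\V$-bimodule $(c',c)\mapsto(\Gamma_cG_{c'})(m)$ is h-projective. Indeed, up to tensoring with complexes, it is a direct sum of bimodules of two kinds. If the two cut ends lie on different arcs, we get an external product of two h-projective modules. If they lie on the same arc, we get $Z^p$ with $p\geq1$.

So the coend is computed by the Hochschild complex. Its terms are sums of modules $\Gamma_cG_{c'}$ tensored with complexes. They lie in $\Loc(\bar I)$, because $\Gamma_c$ is exact and commutes with direct sums.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:bar} and \ref{prop:forget}, the functor $\mathbf Lf_!\circ\overline\Psi$ is a Morita equivalence from $\Hc_\V$ to $\W$. The functor $f_!$ commutes with $\PP_a$. By \eqref{eq:Q} it commutes with $\QQ_a$, and hence with the action of $\C$. The mates $f_!\RR_a\to\RR_af_!$ then give a natural transformation $\mathbf Lf_!\circ\overline\Psi\to\Psi$ on $\Hc'$. It is an isomorphism on normal words, and these generate $\Hc_\V$.
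\end{proof}

\section{Hochschild homology of the Heisenberg category}

\subsection{The classes $\mathsf E_\gamma(j)$}\label{sec:classes}

In $\Hc_\V$ the star is invertible, so $\epsilon$ is the counit of an adjunction $\QQ_d\dashv\PP_{Sd}$. Thus
\begin{equation}\label{eq:Theta}
\Theta\colon\Hom(\one,\PP_c\QQ_d)\to\Hom(\PP_{Sd},\PP_c),\qquad\xi\mapsto\PP_c\epsilon\circ\xi\PP_{Sd},
\end{equation}
is a quasi-isomorphism. Using \eqref{eq:ZS}, define a morphism in the derived category of $\V$-bimodules
\[
\eta\colon Z(d,c)\simeq\V(Sd,c)\to\Hom(\PP_{Sd},\PP_c)\xrightarrow{\Theta^{-1}}\Hom(\one,\PP_c\QQ_d).
\]
It gives bimodule morphisms $x\colon Z(d,c)\to\Hom(\PP_d,\PP_c)$ and $x'\colon Z(d,c)\to\Hom(\QQ_c,\QQ_d)$, namely
\[
\PP_d\xrightarrow{\PP\eta}\PP_d\PP_c\QQ_d\cong\PP_c\PP_d\QQ_d\xrightarrow{\ev}\PP_c,\qquad
\QQ_c\xrightarrow{\eta\QQ}\PP_c\QQ_d\QQ_c\cong\PP_c\QQ_c\QQ_d\xrightarrow{\ev}\QQ_d.
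\]

\begin{Definition}\label{def:E}
Let $\gamma\in C_p\subset\HH_\bullet(\V;Z^p)$ and $j>0$. Let $Z_{j,p}$ be the $\V^{\otimes j}$-bimodule $Z^p\otimes\V\otimes\dots\otimes\V$ twisted by the long cycle. Composing the factors cyclically gives an isomorphism $\HH_\bullet(\V^{\otimes j};Z_{j,p})\cong\HH_\bullet(\V;Z^p)$. Applying $x^p$ to the first strand, and then the long cycle, maps $Z_{j,p}$ to the bimodule of morphisms between words of $j$ letters $\PP$. Let $\mathsf E_\gamma(j)\in\HH_\bullet(\Hc_\V)$ be the image of $\gamma$.

Define $\mathsf E_\gamma(-j)$ in the same way from $\QQ$ and $x'$. Finally, the formula $\ev\circ x^{p-1}\QQ\circ\eta$ gives a map $\HH_\bullet(\V;Z^p)\to H^\bullet\End(\one)$. Let $\mathsf E_\gamma(0)$ be the class of the image of $\gamma$.
\end{Definition}

For $p=0$ and $j\neq0$, the long cycle summand of $\HH_\bullet(\sym^{|j|}\V)$ or $\HH_\bullet(\sym^{|j|}\V^{\opp})$ gives the classes $\mathsf A_\alpha(j)$ of \cite{GL}.

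\subsection{The associated graded category}

Let $\G^0\subset\G$ be spanned by the diagrams in which every arc joins the source to the target. Then
\[
\G^0=\sym^\bullet\Pi\otimes\sym^\bullet\Pi'\otimes\Lambda.
\]
Here $\Pi=\bigoplus_{p\geq0}Z^p$ is the tensor category of $Z$ over $\V$, and $\Pi'$ is that of $L\otimes_\V M\simeq Z$ over $\V^{\opp}$. The algebra $\Lambda=\G(\one,\one)$ is the symmetric algebra on the complex of circles. A subscript $\le r$, $<r$ or $r$ will denote the full subcategory of words of the indicated length.

\begin{Lemma}\label{lem:strata}
The functor $\G^0_r\to\G_{\le r}/\G_{<r}$ is a Morita equivalence.
\end{Lemma}

\begin{proof}
Let $n$ have length $r$. Let $\Delta(n)$ be the quotient of $y(n)$ by the diagrams containing an arc with both ends in $n$. Precomposition in $\G$ leaves such arcs unchanged, although it may create new ones. Filtering by their number, we see that the kernel of $y(n)\to\Delta(n)$ is an iterated extension of modules $\Delta(n')$ tensored with complexes, where $n'$ is shorter than $n$. By induction, this kernel lies in $\Loc(\G_{<r})$. The module $\Delta(n)$ vanishes on $\G_{<r}$, so it computes the morphisms to $n$ in the quotient. Its value on a word $m$ of length $r$ is $\G^0(m,n)$.
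\end{proof}

Define $a_\alpha(j),e_\gamma(j)\in\HH_\bullet(\G)$ as in \S\ref{sec:classes}, with the zigzag diagrams in place of $x$ and $x'$, and the circle labelled by $\gamma$ for $j=0$.

\begin{Proposition}\label{prop:gr}
The algebra $\HH_\bullet(\G)$ is the free graded commutative algebra on the elements $a_\alpha(j)$ for $j\ne0$, and $e_\gamma(j)$, $Be_\gamma(j)$ for $j\in\ZZ$.
\end{Proposition}

\begin{proof}
By Lemma \ref{lem:strata} and the localisation sequences, $\HH_\bullet(\G)=\HH_\bullet(\G^0)$. By the K\"unneth formula we may treat the three factors of $\G^0$ separately. The Hochschild--Kostant--Rosenberg theorem gives $\HH_\bullet(\Lambda)=\Sym(C\oplus BC)$.

By \cite[Theorems 4.2 and 5.1]{ABL}, for any small DG category $\Pi$ the algebra $\HH_\bullet(\sym^\bullet\Pi)$ is free graded commutative on its long cycle summands. There is one such summand for each $j\geq1$, and it is isomorphic to $\HH_\bullet(\Pi)$ by cyclic composition of the factors. It is stable under $B$, since the decomposition by conjugacy classes is one of cyclic modules. Its part of weight zero consists of the $a_\alpha(j)$.

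The standard two-term resolution of a tensor category computes the weight $p\geq 1$ part of $\HH_\bullet(\Pi)$ as the cone of $1-\rho$ on the Hochschild complex of $\V$ with coefficients in $Z^p$, where $\rho$ is the rotation. So this part has finite dimension $2\dim C_p$, and $C_p$ embeds into it. In particular $\gamma\mapsto e_\gamma(j)$ is injective.

Let $\iota$ be the cap product with the weight derivation. It kills $e_\gamma(j)$, because this class is represented by chains in which only the zeroth entry has nonzero weight. The Cartan homotopy formula \cite[\S4.1]{Lod} gives $\iota Be_\gamma(j)=\pm p\,e_\gamma(j)$. So the classes $e_\gamma(j)$ and $Be_\gamma(j)$ are linearly independent, and by counting dimensions they form a basis in weight $p$. The same argument applies to $\Pi'$.
\end{proof}

\subsection{Lifting the classes}

Let $\E$ be the derived DG category of weight-graded $\kk[\hbar]$-linear $\W_\hbar$-bimodules, with morphisms of all weights. We view its objects as endofunctors. Let $\E_0$ and $\E_1$ be its analogues for $\G$ and $\W$. The star is not invertible in $\E$, so we have to construct $\eta$ there by a different route.

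Since $\G$ is symmetric monoidal, adding a cup or a cap is a natural transformation. Hence there is a map
\[
\bar\eta\colon Z(d,c)\to\E_0(\id,\PP_c\QQ_d).
\]
For $\mu\otimes\theta\in M(d,b)\otimes L(b,c)$ it sends $\id_n$ to the pair consisting of the cup $\theta\colon n\to\PP_cn\QQ_b$ and the cap $\mu\colon\PP_dn\QQ_b\to n$.

\begin{Lemma}\label{lem:lift}
There is a morphism $\eta_\hbar\colon Z(d,c)\to\E(\id,\PP_c\QQ_d)$ of weight one, in the derived category of $\V$-bimodules, which specialises to $\bar\eta$ at $\hbar=0$ and to the action of $\eta$ at $\hbar=1$.
\end{Lemma}

\begin{proof}
The functor $\PP_c$ is the bimodule $\W_\hbar(-,\PP_c-)$. As a complex it is the sum $\PP_c^|\oplus\PP_c^\cup$ of the two parts of \eqref{eq:P}, according to whether the edge to the first letter starts in the source or at a cup. Call this cup \emph{marked}. Put
\[
\PP'_c=\PP^|_c\oplus\hbar^{-1}\PP^\cup_c\subset\PP_c[\hbar^{-1}].
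\]
Composition can remove the marked cup only by a contraction, which gives a factor $\hbar$. So $\PP_c'$ is a sub-bimodule.

The map $\epsilon$ vanishes on diagrams with a marked cup, so it extends to $\QQ_d\PP'_{Sd}\to\id$. Its mate $\PP'_{Sd}\to\RR_d$ is a quasi-isomorphism by the proof of Proposition \ref{prop:action}(2), as the factor $\hbar$ in the last entry has been cancelled. Hence the formula \eqref{eq:Theta} defines a quasi-isomorphism
\[
\Theta\colon\E(\id,\PP_c\QQ_d)\to\E(\PP'_{Sd},\PP_c),
\]
and it does so after specialising $\hbar$ as well. Multiplication by $\hbar$ maps $\PP'_{Sd}$ to $\PP_{Sd}$. Define $\eta_\hbar$ by following \eqref{eq:ZS} with $\beta\mapsto\Theta^{-1}(\PP_\beta\circ\hbar)$. At $\hbar=1$ this is $\eta$.

Now let $\hbar=0$. An element of $\Hom_\V(L(-,Sd),L(-,c))$ defines a map $\PP'_{Sd}\to\PP_c$ which kills $\PP^|$ and changes the label of the marked cup. For the image of $\beta\in\V(Sd,c)$, this map is the reduction of $\PP_\beta\circ\hbar$.

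On the other hand, $\Theta\bar\eta(\mu\otimes\theta)$ sends a diagram $g$ to $\PP_c\epsilon(g\circ\mu)\circ\theta$. The only term of $g\circ\mu$ not killed by $\epsilon$ is the one in which $\mu$ is contracted with the marked cup. So this map kills $\PP^|$ and replaces the label $\theta'$ of the marked cup by $\theta\cdot\{\theta',\mu\}$. These are exactly the two maps in \eqref{eq:ZS}. Hence $\eta_\hbar$ specialises to $\bar\eta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}\label{sec:pbw}

The Hochschild homology of the full subcategory of $\E$ on the words in $\PP$ and $\QQ$ acts on $\HH_\bullet(\W_\hbar)$, as in \cite[\S5.8]{GL}. Both are taken over $\kk[\hbar]$. Using $\eta_\hbar$ in Definition \ref{def:E}, we lift the classes $\mathsf A_\alpha(j)$, $\mathsf E_\gamma(j)$ and $B\mathsf E_\gamma(j)$ to homogeneous operators on $\HH_\bullet(\W_\hbar)$. We compute these operators at $\hbar=0$.

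By Lemma \ref{lem:lift} we may use $\bar\eta$. The counit $\ev$ is the composition of diagrams. So $x$ becomes the transformation which adds a zigzag to the new strand, and $\ev\circ x^{p-1}\QQ\circ\bar\eta$ becomes the one which adds a circle. Thus for $j\geq0$ our classes reduce to the images of $a_\alpha(j)$, $e_\gamma(j)$ and $Be_\gamma(j)$ under the functor $\G\to\E_0$, $n\mapsto n\sqcup-$. They act on $\HH_\bullet(\G)$ by multiplication.

For $j<0$, restrict to the full subcategory $\G_-\subset\G$ of words with no $\PP$-letters. There \eqref{eq:Q} identifies $\QQ_c$ with $M(c,\bullet)\otimes_\V(-\sqcup\QQ_\bullet)$, naturally and compatibly with crossings. Under the augmentation $M\to\V$, the map $x'$ becomes the addition of a zigzag. So on the image of $\HH_\bullet(\G_-)$ these classes also act by multiplication, and they preserve this image.

Apply the ordered monomials to the class of $\one$. The factors with $j<0$ act first. By Proposition \ref{prop:gr}, the resulting classes reduce modulo $\hbar$ to a basis of $\HH_\bullet(\G)$. The Hochschild complex of $\W_\hbar$ is free over $\kk[\hbar]$ and has nonnegative weights. By the graded Nakayama lemma, these classes are a $\kk[\hbar]$-basis of $\HH_\bullet(\W_\hbar)$. At $\hbar=1$ they therefore give a basis of $\HH_\bullet(\W)$. Since $\Psi(ww')=w\cdot\Psi(w')$, this basis is the image under $\Psi$ of the ordered monomials in $\HH_\bullet(\Hc_\V)$. Theorem \ref{thm:main} now gives (1).

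The image of $\pi$ is spanned by the ordered monomials in the $\mathsf A_\alpha(j)$. For nonzero $\V$ the space $C_1=\HH^\bullet(\V)$ contains $1\ne0$. This gives (2).

The operator $B$ is a derivation of $\HH_\bullet(\Hc_\V)$. It preserves the weight filtration, whose associated graded space is $\HH_\bullet(\G)$ and whose zeroth step is the image of $\pi$. The classes $\mathsf A_\alpha(j)$ come from the smooth and proper categories $\sym^i\V$ and $\sym^i\V^{\opp}$. So $B$ kills them by Kaledin's degeneration theorem \cite{Kal}. By Proposition \ref{prop:gr}, $B$ is acyclic in every positive weight. This gives (3). \qed

\medskip
The linear independence of the monomials did not use Theorem \ref{thm:main}. So part (2) holds for every homotopy Serre functor, nondegenerate or not.

\begin{Example}\label{ex:X}
Let $\V$ enhance a smooth projective variety $X$ of dimension $d$. Then $S^{-p}=\omega_X^{-p}[-pd]$, and
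\[
\HH_\bullet(\V;S^{-p})\cong\bigoplus_{r,s}H^s(X,\Omega_X^r\otimes\omega_X^{-p})[r-s-pd].
\]
In particular, $C_p$ lies in cohomological degrees $\geq(p-1)d$. When $X$ is a point, the generators of degree zero in Theorem \ref{thm:B} are indexed by the pairs $(j,p)\ne(0,0)$ with $p\geq0$, in agreement with \cite{CLLS}.
\end{Example}

\section{Algebraic $K$-theory of the Heisenberg category of a variety}\label{sec:K}

We use the following d\'evissage theorem, stated with cohomological indexing.

\begin{Theorem}[{\cite[Theorem 1.3]{BL}}]\label{thm:BL}
Let $F^*\colon\mathcal D\to\mathcal D'$ be an exact functor of small idempotent complete stable categories. Suppose that $\mathcal D$ has a bounded $t$-structure and that the image of $F^*$ generates $\mathcal D'$. Suppose also that $F^*$ is bijective on $\Hom^{\le0}$ between objects of the heart. Then $F^*$ induces isomorphisms on $K_q$ for all $q\geq0$.
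\end{Theorem}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Put $\sym_{ij}=\sym^i\V\otimes\sym^j\V^{\opp}$ and $Y=[X^i/S_i]\times[X^j/S_j]$. Duality on $X$ identifies $\V^{\opp}$ with $\V$, so $D_c(\sym_{ij})\simeq D^b_{coh}(Y)$. By Theorem \ref{thm:main} we must show that $\sym_\V\to\W$ is an isomorphism on $K_q$ for $q\ge0$.

Let $r=i+j$. The quotient $\W_{\le r}/\W_{<r}$ splits according to the difference between the numbers of $\PP$- and $\QQ$-letters. Let $\W_{ij}$ be its full subcategory on the words with $i$ letters $\PP$ and $j$ letters $\QQ$. A Drinfeld quotient freely adjoins contracting homotopies. Giving these weight zero, we see that $\W_{ij}$ is filtered. By Lemma \ref{lem:strata},
\[
\gr\W_{ij}\simeq\sym^i\Pi\otimes\sym^j\Pi'\otimes\Lambda.
\]

Let $z\in\W(\one,\one)$ be a closed element, supported on circles with one cup, which represents $1\in C_1$. Adding through edges is a DG functor $\sym_\V\otimes\W\to\W$. So $z$ defines a filtered DG functor
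\[
F\colon\sym_{ij}\otimes\kk[z]\to\W_{ij},
\]
which is bijective on objects. Its source enhances $D^b_{coh}(Y\times\mathbb A^1)$. We check that Theorem \ref{thm:BL} applies. It suffices to show that the cone of the unit $N\to F_*F^*N$ lies in degrees $\ge1$ for every coherent sheaf $N$ on $Y\times\mathbb A^1$.

As $X$ is connected and $d\geq1$, Example \ref{ex:X} shows that $C$ is the sum of $\kk z$ and a space in positive degrees. So $\Lambda\simeq\kk[z]\otimes\Lambda'$, where $\Lambda'/\kk$ lies in positive degrees. Also, $Z^p$ acts by tensoring with $\omega_X^{-p}[-pd]$. Hence the cone of $\gr F$, as a bimodule, has the form $\kk[z]\otimes\mathcal K$. After forgetting the equivariant structure, $\mathcal K$ acts by tensoring with a sum of line bundles placed in degrees $\geq1$.

Choose a coherent $\mathcal O_Y$-submodule $N_0\subset N$ which generates $N$ over $\kk[z]$, and filter $N$ by the submodules $\sum_{s\le p}z^sN_0$. The cone of the unit acquires an exhaustive filtration indexed by $p\geq0$. Its associated graded object is $\mathcal K$ applied to the quasi-coherent sheaf $\gr N$. This lies in degrees $\geq1$, and therefore so does the cone.

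Thus $K_q(\W_{ij})\cong K_q(Y\times\mathbb A^1)$ for $q\geq0$. By the homotopy invariance of equivariant $K$-theory of smooth varieties \cite{Tho}, the functor $\sym_{ij}\to\W_{ij}$ is an isomorphism on $K_q$. This functor factors through $\W_{\le r}$. So the localisation sequence breaks into split short exact sequences
\[
0\to K_q(\W_{<r})\to K_q(\W_{\le r})\to\bigoplus_{i+j=r}K_q(\sym_{ij})\to0,\qquad q\geq0.
\]
The theorem follows by induction on $r$, since $K$-theory commutes with filtered unions.
\end{proof}

\begin{Corollary}
Let $X$ be as in Theorem \ref{thm:C}, and suppose that it has a full exceptional collection. Then the decategorification map of \cite{GKL}, from the Heisenberg algebra to the numerical Grothendieck ring of the Heisenberg $2$-category, is an isomorphism. This confirms the Grothendieck ring conjecture of \cite{GKL} for such $X$.
\end{Corollary}

\begin{proof}
The map is injective by \cite[Theorem A]{GKL}, and its target is a quotient of the $\kk$-linear Grothendieck ring. The groups $K_0(\sym_{ij})$ are spanned by products of Schur functors of the exceptional objects. Schur functions are polynomials in the complete symmetric functions. By Theorem \ref{thm:C}, the ring $K_0(\Hc_\V)$ is therefore generated by the classes of the symmetrised powers $\PP_a^{(i)}$ and $\QQ_a^{(j)}$ with $a$ exceptional. These classes lie in the image.
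\end{proof}

\end{document}
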